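\documentclass[a4paper, 11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{float}
\usepackage{paralist}
\usepackage[algo2e,boxed,noline,noend,linesnumbered]{algorithm2e}

\newenvironment{proofof}[1]{\noindent {\bf Proof of #1: }}{\qed\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Online Submodular Maximization with Free Disposal:\\ A Short Proof for Partition Matroids via Buyback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chan, Huang, Jiang, Kang and Tang (SODA 2017) proved that a monotone submodular function can be maximized online with free disposal, under any partition matroid, with competitive ratio $\frac{1}{\alpha_\infty} \approx 0.3178$. Here $\alpha_\infty > 1$ solves $\alpha = e^{\alpha-2}$. Their proof analyzes a continuous process on an extension of the objective and then rounds it online.

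We give a short proof of this theorem, with the same ratio and for all capacities. It involves no fractional solution. Each element is weighted by its expected marginal value with respect to the elements accepted in the \emph{other} parts. This splits the problem into independent single-item problems with linear objectives, which the buyback algorithm of Ashwinkumar and Kleinberg (WINE 2009) solves. The analysis consists of two telescoping sums and a geometric series.

The proof also covers transversal matroids given by a bipartite graph. In addition, we give a short derivation of the deterministic ratio of Chan et al.\ for $k$-uniform matroids.
\end{abstract}

\section{Introduction}

This paper is about choosing a valuable independent set of a matroid when its elements are revealed one at a time. Value is measured by a monotone submodular function $f : 2^\Omega \to \R_+$. Offline, a $1-\frac1e$ fraction of the optimum can be found in polynomial time~\cite{CCPV}. Online, nothing can be guaranteed if acceptances are final, so one allows \emph{free disposal}: an accepted element may be dropped later, but an element that is rejected or dropped is lost. Buchbinder et al.~\cite{BFS} studied submodular maximization in this model, and the algorithms of~\cite{CK,CGQ} give ratio $\frac14$ for every matroid.

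Chan et al.~\cite{CHJKT} showed that randomization improves the ratio to $\frac{1}{\alpha_\infty} \approx 0.3178$ for partition matroids, where $\alpha_\infty \approx 3.146$ is the root of $\alpha = e^{\alpha-2}$ above $1$. Their algorithm moves fractional mass continuously. The analysis has three substantial steps: a bound on the value of the mass being replaced, an inequality between $f$ and a continuous extension of $f$, and a rounding lemma that compares two sampling distributions.

The constant has since been reached in two other settings, and neither result implies the theorem of Chan et al.\ (see Table~\ref{tab:previous}). Feldman et al.~\cite{FLNSZ} approach it for all matroids in the streaming model, but they keep conflicting elements and round only after the last arrival. Ene and Nguyen~\cite{EN} and Spaeh et al.~\cite{SEN} give combinatorial online algorithms, but these approach the constant only as the smallest capacity grows. At capacity one their guarantee is $\frac14$.

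\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference & Model & Matroid & Ratio & Fractional solution \\
\hline
\cite{CK,CGQ} & Online & General & $1/4$ & No \\
\cite{CHJKT} & Online & Partition & $1/\alpha_\infty$ & Yes \\
\cite{FLNSZ} & Streaming & General & $1/\alpha_\infty - \epsilon$ & Yes \\
\cite{EN,SEN} & Online & Partition, large capacities & $1/\alpha_\infty - o(1)$ & No \\
\hline
Theorem~\ref{th:main} & Online & Partition & $1/\alpha_\infty$ & No \\
\hline
\end{tabular}
\caption{Algorithms for monotone objectives}
\label{tab:previous}
\end{table}

\paragraph{Our Contributions.}
We reprove the theorem of Chan et al.\ at full strength (Theorem~\ref{th:main}), using a different algorithm. None of the three steps above is needed, and no outside result is invoked.

\smallskip
\noindent \textbf{Decoupling the Parts.}
After copying elements, every part has capacity one. We would like each part to run a randomized algorithm for linear weights, with marginal values as the weights. The obstacle is that such an algorithm needs its input to be fixed in advance, whereas marginal values depend on earlier random choices.

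Our remedy is to weight an element $u$ by its \emph{expected} marginal value with respect to the elements accepted so far \emph{outside its own part}. Taking the expectation makes the weights constants, so the parts run independently. Omitting the part of $u$ makes the marginal value independent of the fate of $u$. The omission is harmless because $u$ never shares the solution with another element of its part. Expected values of $f$ can then be compared directly with expected weights (Lemma~\ref{lemma:relate}).

\smallskip
\noindent \textbf{Connection to Buyback.}
What remains in each part is to hold one heavy element while keeping the total weight ever accepted small. This is the single-item \emph{buyback} problem~\cite{BHK,CFMP}, in which each cancelled element costs a fixed fraction of its weight. The rule we use for it is due to Ashwinkumar and Kleinberg~\cite{AK}: round weights down to a randomly shifted geometric sequence, and thin the acceptances at random. Lemma~\ref{lemma:single} is their calculation, repeated for completeness; the new ingredient is the reduction. It also accounts for the constant, since the optimal buyback ratio found in~\cite{AK} equals $\alpha_\infty - 1$ when the cancellation fraction is $\frac{1}{\alpha_\infty-1}$.

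\smallskip
\noindent \textbf{Uniform Matroids.}
Chan et al.\ also give a deterministic algorithm for $k$-uniform matroids, whose analysis includes a numerical check of every $k<1000$. We obtain the same guarantee in a few lines (Theorem~\ref{th:uniform}). This only combines known rules: an acceptance threshold proportional to the value of everything accepted, as in Kuhnle~\cite{Kuhnle} (see also~\cite{EN}), and the replacement rule of~\cite{CHJKT}. The hardness results and the other extensions in~\cite{CHJKT} are outside our scope.

\smallskip
\noindent \textbf{Paper Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:partition} contains the whole proof of the main theorem. Section~\ref{sec:uniform} treats uniform matroids. Section~\ref{sec:ext} covers unknown partitions, running time and transversal matroids.

\paragraph{Other Related Work.}
Treating marginal values at arrival as linear weights goes back to~\cite{CK,CGQ}. Expected marginal values with respect to a random set of earlier elements are used in~\cite{CHJKT,FLNSZ,HMY}. In those papers the random set is sampled element by element, separately from the solution, whereas ours comes from the algorithm's own history. Geometrically spaced weight levels are also central to~\cite{FLNSZ}. Recently, Hajiaghayi et al.~\cite{HMM} proved that single-pass algorithms with near-linear memory cannot beat $0.31857$, even for partition matroids. The online model places no limit on memory.

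\section{Preliminaries}
\label{sec:prelim}

We write $X+u$ and $X-u$ for insertion and deletion, and $f(u|X) := f(X+u)-f(X)$. As $f$ is monotone and submodular, $f(u|X) \geq f(u|Y) \geq 0$ whenever $X \subseteq Y$. For a weight function $w$, let $w(X) := \sum_{u \in X} w(u)$. All singletons are assumed to be independent.

\smallskip
\noindent \textbf{Online Model.}
An adversary fixes a finite instance and an arrival order of $\Omega$ before the algorithm makes any random choice. The algorithm may evaluate $f$ on any set of elements that have arrived. It holds an independent set $S$, initially empty, and when $u$ arrives it replaces $S$ by an independent subset of $S+u$. It has competitive ratio $r$ if the final set always satisfies $\E[f(S)] \geq r \cdot f(\OPT)$, where $\OPT$ is an optimal independent set. We assume $f(\varnothing)=0$, since a ratio $r \leq 1$ for $f - f(\varnothing)$ implies the same ratio for $f$.

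\smallskip
\noindent \textbf{Auxiliary Set.}
Following~\cite{CHJKT}, let $A$ be the set of elements ever accepted, and let $A(u)$ be this set just before $u$ arrives. Adding elements in order of arrival gives the telescoping sum
\begin{equation}
\label{eq:tel}
f(X) = \sum_{u \in X} f(u \,|\, X \cap A(u)) \qquad \text{for every } X \subseteq A.
\end{equation}
For the final set $A$, monotonicity and submodularity give
\begin{equation}
\label{eq:opt}
f(\OPT) \leq f(A \cup \OPT) \leq f(A) + \sum_{u \in \OPT \setminus A} f(u|A(u)).
\end{equation}

\section{Randomized Algorithm for Partition Matroid}
\label{sec:partition}

In a partition matroid, $\Omega$ is divided into parts $\Omega_l$ with capacities $k_l$, and a set is independent if it has at most $k_l$ elements from each $\Omega_l$. As in~\cite{CHJKT}, an arriving element reveals its part and the capacity of that part. Throughout this section $\alpha := \alpha_\infty$, so that $1 + \ln \alpha = \alpha - 1$.

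\begin{theorem}{\sc (Main Theorem; Chan et al.~\cite{CHJKT})}
\label{th:main}
For every partition matroid and every non-negative monotone submodular objective, there is a randomized online algorithm with free disposal whose competitive ratio is $\frac{1}{\alpha}$.
\end{theorem}

\noindent \textbf{Unit Capacities.}
By a standard copying argument, we may assume that every $k_l$ is $1$. Replace the arrival of $u \in \Omega_l$ by the consecutive arrivals of copies $(u,1), \ldots, (u,k_l)$, and let each $\Omega_l \times \{i\}$ be a part of capacity one. Evaluate a set of copies by applying $f$ to the underlying elements; this function is again monotone and submodular. The independent sets of copies project onto exactly the original independent sets, so the optimum is unchanged. Run an algorithm on the copies, and hold $u$ as long as some copy of $u$ is held. This is allowed because all copies of $u$ arrive in the round of $u$.

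\subsection{Online Algorithm for Unit Capacities}

\noindent \textbf{Random Levels.}
Each part $l$ has a shift $x_l$ and each element $u$ has a coin $y_u$. All of these are independent and uniform in $[0,1)$. The \emph{levels} of part $l$ are the numbers $\alpha^{x_l+i}$ for $i \in \Z$. For $t>0$, let $\floor{t}_l$ be the largest level of part $l$ that is at most $t$, and let $\floor{0}_l := 0$.

\smallskip
\noindent \textbf{Weight Function.}
For $u \in \Omega_l$, define
\[
m(u) := f(u \,|\, A(u) \setminus \Omega_l) \qquad \text{and} \qquad w(u) := \E[m(u)].
\]
The expectation is over all shifts and coins, and is \emph{not} conditioned on the actual run. Thus $w(u)$ is a constant determined by the input up to $u$. The definition is not circular, because the distribution of $A(u)$ under Algorithm~\ref{alg:main} is determined by the weights of earlier elements. In particular, the algorithm can compute $w(u)$ when $u$ arrives, as a finite weighted average of marginal values.

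\begin{algorithm2e}[H]
\caption{Randomized Algorithm for Unit Capacities}
\label{alg:main}
$S \leftarrow \varnothing$; $A \leftarrow \varnothing$; $h_l \leftarrow 0$ for every part $l$\;
\For{each arriving element $u$, with $u \in \Omega_l$}{
  \If{$\floor{w(u)}_l > h_l$}{
    $h_l \leftarrow \floor{w(u)}_l$\;
    \If{$y_u < h_l / w(u)$}{
      $S \leftarrow (S \setminus \Omega_l) + u$; $A \leftarrow A+u$\;
    }
  }
}
\end{algorithm2e}

\medskip
The set $S$ never has two elements of one part, so it is always independent. From now on, $S$ and $A$ denote the final sets.

\begin{lemma}{\sc (From $f$ to Linear Weights)}
\label{lemma:relate}
We have
\[
\E[f(S)] \geq \E[w(S)] \qquad \text{and} \qquad f(\OPT) \leq \E[w(A)] + w(\OPT).
\]
\end{lemma}

\begin{proof}
If $u \in S \cap \Omega_l$, then $u$ is the only element of $S$ in $\Omega_l$, and so $S \cap A(u) \subseteq A(u) \setminus \Omega_l$. Hence $f(u \,|\, S \cap A(u)) \geq m(u)$ for $u \in S$. Also, $f(u|A(u)) \leq m(u)$ for every $u$. Applying~(\ref{eq:tel}) to $S$ and to $A$, and using~(\ref{eq:opt}), we find that in every run
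\[
f(S) \geq m(S) \qquad \text{and} \qquad f(\OPT) \leq m(A) + m(\OPT).
\]
Since the weights are constants, the decisions in a part are a function of the shift and coins of that part alone. For $u \in \Omega_l$, the events $u \in S$ and $u \in A$ therefore depend only on the randomness of part $l$, while $m(u)$ depends only on the randomness of the other parts. By independence,
\[
\E[m(S)] = \sum_{u} \Pr[u \in S] \cdot \E[m(u)] = \E[w(S)],
\]
and likewise $\E[m(A)] = \E[w(A)]$. Finally, $\E[m(\OPT)] = w(\OPT)$ because $\OPT$ is a fixed set.
\end{proof}

The second lemma concerns one part and does not involve $f$. Its proof is in Section~\ref{sec:single}.

\begin{lemma}{\sc (Single Part; after~\cite{AK})}
\label{lemma:single}
For each part $l$, let $M_l := \max_{u \in \Omega_l} w(u)$. Then
\[
\E[w(S \cap \Omega_l)] \geq \Big(1-\frac1\alpha\Big) \frac{M_l}{\ln \alpha}
\qquad \text{and} \qquad
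\E[w(A \cap \Omega_l)] \leq \frac{M_l}{\ln \alpha}.
\]
\end{lemma}

\begin{proofof}{Theorem~\ref{th:main}}
Let $M := \sum_l M_l$. As $\OPT$ has at most one element in each part, $w(\OPT) \leq M$. Lemmas~\ref{lemma:relate} and~\ref{lemma:single}, together with $1+\ln\alpha = \alpha-1$, give
\[
f(\OPT) \leq \frac{M}{\ln\alpha} + M = \alpha \Big(1-\frac1\alpha\Big)\frac{M}{\ln\alpha} \leq \alpha \cdot \E[w(S)] \leq \alpha \cdot \E[f(S)],
\]
which is the claimed ratio.
\end{proofof}

\subsection{Random Levels: Proof of Lemma~\ref{lemma:single}}
\label{sec:single}

We may assume $M_l>0$, since otherwise both statements are trivial. Call $u \in \Omega_l$ a \emph{candidate} if it raises $h_l$. The candidates are determined by $x_l$. Their rounded weights are strictly increasing levels, the last of which is $h := \floor{M_l}_l$.

Given $x_l$, a candidate $u$ is accepted with probability $\floor{w(u)}_l / w(u)$, so its expected contribution to $w(A \cap \Omega_l)$ is $\floor{w(u)}_l$. No other element of the part is accepted, and the last candidate stays in $S$ if it is accepted. Hence
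\[
\E[w(S \cap \Omega_l) \mid x_l] \geq h
\qquad \text{and} \qquad
\E[w(A \cap \Omega_l) \mid x_l] \leq h + \frac{h}{\alpha} + \frac{h}{\alpha^2} + \cdots = \frac{h}{1-1/\alpha}.
\]
Now $h = M_l \, \alpha^{-z}$, where $z$ is the fractional part of $\log_\alpha M_l - x_l$ and is uniform in $[0,1)$. So
\[
\E[h] = M_l \int_0^1 \alpha^{-z} \, dz = \Big(1-\frac1\alpha\Big)\frac{M_l}{\ln\alpha},
\]
and both statements follow. \qed

\section{Deterministic Algorithm for $k$-Uniform Matroid}
\label{sec:uniform}

In this section, the independent sets are those with at most $k$ elements. An algorithm is \emph{strictly monotone} if every acceptance strictly increases $f(S)$. For $k \leq 3$, holding the best singleton gives ratio $\frac1k$, so let $k \geq 4$.

\smallskip
\noindent \textbf{Parameters.}
Let $\alpha_k$ be the root in $(3,4)$ of $a = (1+\frac{a-2}{k+1})^{k+1}$. The right side increases to $e^{a-2}$ as $k$ grows, so $\alpha_k$ decreases to $\alpha_\infty$. In particular, $\frac{1}{\alpha_k} \geq \frac{1}{\alpha_4} > 0.2959$. Put $\beta := 1+\frac{\alpha_k-2}{k+1}$, so that $\beta^{k+1} = \alpha_k$ and
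\begin{equation}
\label{eq:beta}
1 + k(\beta-1) = \alpha_k - \beta = \alpha_k (1-\beta^{-k}).
\end{equation}
Moreover, $\beta^{k+1} > 3.14 > (\frac54)^5 \geq (1+\frac1k)^{k+1}$, and hence $\beta - 1 > \frac1k$.

\smallskip
\noindent \textbf{Algorithm.}
In this section only, let $w(u) := f(u|A(u))$. For $v \in S$, let $w_S(v) := f(v \,|\, S \cap A(v))$. The algorithm accepts $u$ if and only if $w(u) > (\beta-1) \cdot f(A(u))$. If it accepts $u$ while $|S|=k$, it first drops an element $v \in S$ that minimizes $w_S(v)$.

\begin{lemma}{\sc (Replacement)}
\label{lemma:replace}
The algorithm is strictly monotone, and $f(S) \geq w(I)$ for every $I \subseteq A$ with $|I| \leq k$.
\end{lemma}

\begin{proof}
Adding an accepted element $u$ gains at least $w(u)>0$. If $u$ replaces $v$, then dropping $v$ loses at most $w_S(v)$. By~(\ref{eq:tel}), $w_S(S) = f(S) \leq f(A(u))$, so $w_S(v) \leq \frac1k f(A(u)) < w(u)$. This proves strict monotonicity.

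While $v$ remains in $S$, the set $S \cap A(v)$ only shrinks, so $w_S(v)$ is at least $w(v)$ and never decreases. For $t>0$, let $N_t$ count the elements $v \in S$ with $w_S(v) \geq t$. We claim that at all times
\[
N_t \geq \min\big\{k, \; |\{v \in A : w(v) \geq t\}|\big\}.
\]
Consider the acceptance of $u$. If it drops an element of value at least $t$, then $u$ and all the survivors also have value at least $t$, so $N_t = k$. Otherwise $N_t$ does not decrease, and it increases if $w(u) \geq t$. The claim follows by induction. Integrating over $t$ gives $f(S) = w_S(S) \geq w(I)$.
\end{proof}

\begin{theorem}{\sc (Chan et al.~\cite{CHJKT})}
\label{th:uniform}
For $k \geq 4$, there is a deterministic strictly monotone algorithm with competitive ratio $\frac{1}{\alpha_k}$ for the $k$-uniform matroid.
\end{theorem}

\begin{proof}
Every rejected element $u$ has $w(u) \leq (\beta-1) f(A)$, so~(\ref{eq:opt}) and~(\ref{eq:beta}) give $f(\OPT) \leq \alpha_k (1-\beta^{-k}) f(A)$. Let $I$ consist of the last $k$ accepted elements, or all of them if there are fewer. Each acceptance multiplies $f(A)$ by at least $\beta$. Hence, by Lemma~\ref{lemma:replace},
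\[
f(S) \geq w(I) = f(A) - f(A \setminus I) \geq (1-\beta^{-k}) f(A). \qedhere
\]
\end{proof}

\section{Extensions}
\label{sec:ext}

The proof of Theorem~\ref{th:main} does not depend on the following additions. We again write $\alpha := \alpha_\infty$.

\smallskip
\noindent \textbf{Unknown Partition.}
As noted in~\cite{CHJKT}, an independence oracle is enough. In addition to $S$, hold the set $D$ of all arrived elements whose parts have not yet been identified. If an arriving element $u$ lies in an identified part $l$, feed it to the algorithm. This can be tested by checking whether $u$ forms a dependent set with $k_l$ earlier members of that part. Otherwise, add $u$ to $D$. If $D$ becomes dependent, its unique circuit consists of $k_l+1$ elements of one part $l$. This identifies the part, and we remove these elements from $D$ and feed them to the algorithm.

The set $S \cup D$ is independent after each round, and the feeding order depends only on the input. For the analysis, imagine feeding the remaining elements of $D$ at the end. This leaves the identified parts unchanged, so it produces a subset of $S \cup D$. By Theorem~\ref{th:main} and monotonicity, $\E[f(S \cup D)] \geq \frac1\alpha f(\OPT)$.

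\smallskip
\noindent \textbf{Polynomial Time.}
Computing $w(u)$ exactly may take exponentially many queries. The same holds for the extension of $f$ in~\cite{CHJKT}, which is assumed there to be given by an oracle. Sampling gives ratio $\frac1\alpha - 2\epsilon$ in time polynomial in $\frac1\epsilon$ and the number of copies.

For the $t$-th arrival $u$ of the unit-capacity instance, let $\widetilde{w}(u)$ be the average of $m(u)$ over $\lceil t^4/\epsilon^2 \rceil$ simulations of the earlier rounds. Each simulation uses fresh shifts and coins, together with the estimates already computed. Run Algorithm~\ref{alg:main} with $\widetilde{w}$ as the weights.

Condition on all the estimates, which are independent of the actual shifts and coins. Then Lemma~\ref{lemma:single} holds for $\widetilde{w}$, and Lemma~\ref{lemma:relate} holds for $w(u) := \E[m(u) \mid \widetilde{w}]$. With $\Delta := \sum_u |w(u) - \widetilde{w}(u)|$, the proof of Theorem~\ref{th:main} gives
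\[
f(\OPT) \leq \alpha \cdot \E[f(S) \mid \widetilde{w}] + (\alpha+2)\Delta.
\]
Given the earlier estimates, the samples for $u$ are independent, have mean $w(u)$, and lie in $[0, f(\OPT)]$. So $\E[\Delta] \leq \sum_{t \geq 1} \frac{\epsilon}{2t^2} f(\OPT) \leq \epsilon f(\OPT)$, and the ratio follows because $\alpha+2 < 2\alpha$.

\smallskip
\noindent \textbf{Transversal Matroids.}
Suppose each element arrives with a list of slots, and a set is independent if its elements can be matched to distinct slots on their lists. Make one copy of the element for each slot on its list, and let the copies for each slot form a part of capacity one. The independent sets of copies again project onto exactly the original independent sets. Hence Algorithm~\ref{alg:main} has ratio $\frac{1}{\alpha_\infty}$ in this setting as well.

\end{document}
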